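# A short proof of exponential invasion along a line of fractional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Coulon, Roquejoffre and Rossi proved that a line with fractional diffusion, coupled to a Fisher–KPP equation in a half-plane, is invaded exponentially fast at the rate $f'(0)/(1+2\alpha)$. We give a short, self-contained proof using four explicit barriers. It needs no Fourier analysis, heat kernel bounds, regularity estimates or earlier spreading theorems. The same barriers give their other two main results and the leading-order shape of the whole invaded region.

## 1. Introduction

Let $0<\alpha<1$, $p=1+2\alpha$, $\mu>0$, $k\ge0$ and $H=\mathbb R\times[0,\infty)$. The field density $v(x,y,t)$ and the road density $u(x,t)$ solve

$$
\begin{cases}
v_t-\Delta v=f(v), & y>0,\\
-v_y=\mu u-v, & y=0,\\
u_t+\Lambda u=v-(\mu+k)u, & y=0,
\end{cases}\tag{1}
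$$

where $\Lambda=(-\partial_{xx})^\alpha$ is given by

$$
\Lambda g(x)=c_\alpha\int_0^\infty\frac{2g(x)-g(x+s)-g(x-s)}{s^{p}}\,ds,\qquad c_\alpha>0. \tag{2}
$$

We assume that $f\in C^1(\mathbb R)$ is concave on $[0,\infty)$, with $f(0)=f(1)=0$ and $a:=f'(0)>0$. Then $f>0$ on $(0,1)$, $f\le0$ on $[1,\infty)$, and $f(s)\le as$ for $s\ge0$.

Solutions are classical: they are continuous and bounded for $0\le t\le T$, for every $T$, and satisfy (1) pointwise for $t>0$. The results below concern a given solution. Solvability of the Cauchy problem is a separate matter, treated in the appendix of [1], and our proof does not use it.

### Known results

For smooth, strictly concave $f$, Berestycki, Coulon, Roquejoffre and Rossi proved the following [1, Theorems 2.1–2.3]. The initial data are nonnegative, bounded, continuous and not both zero. In (B) and (C) they are also compactly supported. All limits are as $t\to\infty$.

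**(A) Steady state.** System (1) has a unique positive bounded stationary solution. It has the form $(V(y),U)$, and $(v,u)\to(V,U)$ locally uniformly.

**(B) Propagation on the road** (the main theorem).
$$
\sup_{|x|\ge e^{\gamma t}}u\to0\quad\text{if }\gamma>\frac ap,\qquad\quad \sup_{|x|\le e^{\gamma t}}|u-U|\to0\quad\text{if }\gamma<\frac ap.
$$

**(C) Propagation in the field.** On the ray $(x,y)=(r\cos\theta,r\sin\theta)$ with $0<\theta<\pi$,
$$
\sup_{r\ge ct}v\to0\quad\text{if }c>\frac{2\sqrt a}{\sin\theta},\qquad\quad \sup_{0\le r\le ct}|v-V|\to0\quad\text{if }c<\frac{2\sqrt a}{\sin\theta}.
$$

The rate $a/p$ is the one found by Cabré and Roquejoffre [6] for the scalar fractional equation. Chalmin and Roquejoffre [7] later refined (B) by a correction that is algebraic in time. I know of no proof of (A)–(C) simpler than that of [1].

### What is new

Write $\langle x\rangle=(1+x^2)^{1/2}$ and
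$$
J(x,y,t)=\frac{p\log\langle x\rangle}{t}+\frac{y^2}{4t^2}.
$$
We regard $u$ as a function on the line $y=0$.

**Theorem.** *System (1) has a positive bounded stationary solution $(V(y),U)$ with the following property. Let $(v,u)$ be a solution with nonnegative initial data, and let $0<\varepsilon<a$. Then, as $t\to\infty$:*

*(i) if the data are compactly supported, $(v,u)\to(0,0)$ uniformly on $\{J\ge a+\varepsilon\}$;*

*(ii) if the data are not both zero, $(v,u)\to(V,U)$ uniformly on $\{J\le a-\varepsilon\}$.*

**The theorem implies (A), (B) and (C).**

- On compact sets $J\to0$, which gives the convergence in (A). Applying this to a positive bounded stationary solution gives uniqueness.
- On the road, $J\ge p\gamma$ for $|x|\ge e^{\gamma t}$, and $J\le p\max(\gamma,0)+o(1)$ for $|x|\le e^{\gamma t}$. This gives (B).
- On a ray, $J\ge\frac14c^2\sin^2\theta$ for $r\ge ct>0$, and $J\le\frac14c^2\sin^2\theta+o(1)$ for $0\le r\le ct$. This gives (C).

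The theorem also covers the region between these two regimes. Above $|x|=e^{\gamma t}$, with $0<\gamma<a/p$, the front is at height $2t\sqrt{a-p\gamma}+o(t)$. I have not found this statement in the literature.

The main contribution is the proof, which compares with that of [1] as follows.

| Step | In [1] | Here |
|---|---|---|
| Upper bound | Fourier–Laplace inversion and contour rotations, partly deferred to the thesis [8] | The product (4) |
| Algebraic tail | Fractional heat kernel bounds and boundary regularity | The barrier (5) |
| Lower bounds | A transport subsolution, a coupled subsolution in a strip, and a separate Dirichlet problem for the field | The bump (6), whose road component is zero |
| Convergence | Regularity, limits of translates, and the Liouville theorem of [3] | The affine family (7) |

We do not recover the finer linear asymptotics of [1, Theorem 5.1] or the correction of [7]. Neither is part of (A)–(C).

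Several ingredients are known ideas. The penalization in Lemma 1 follows the usual proof of comparison, as in [2, Proposition 3.2]. Lemma 2 is essentially known [4, Lemma 2.1], and dilated algebraic profiles are used as barriers in [5]. Moving Dirichlet eigenfunctions are classical; they and the shifted sine profile appear in [1]. The principle that a slowly decaying tail spreads by local growth is that of Hamel and Roques [9].

The only PDE result we quote is the strong maximum principle with Hopf's lemma [10, Chapter 3], in this form. Let $v\ge0$ be a classical solution of $v_t-\Delta v=g\,v$ for $y,t>0$, with $g$ bounded and $v(\cdot,0)\not\equiv0$. Then $v>0$ for $y,t>0$, and $v_y>0$ at every zero of $v$ with $y=0$, $t>0$.

## 2. Two tools

Put $w=\mu u$ and $S=(v,w)$. System (1) becomes $\mathcal FS=\mathcal BS=\mathcal RS=0$, where the field, boundary and road operators are
$$
\begin{aligned}
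\mathcal FS&=v_t-\Delta v-f(v) &&(y>0),\\
\mathcal BS&=-v_y+v-w &&(y=0),\\
\mathcal RS&=w_t+\Lambda w+(\mu+k)w-\mu v &&(y=0).
\end{aligned}
$$
An inequality between pairs on a set $E\subset H$ refers to the first components on $E$ and to the second components on $E\cap\{y=0\}$. A number $m$ stands for the pair $(m,m)$. We write $z=(x,y)$ and $D_R(z_0)=\{z\in H:|z-z_0|\le R\}$.

The first tool is a local form of the comparison principle.

**Lemma 1.** *Let $S^\pm=(v^\pm,w^\pm)$ be continuous for $0\le t\le T$, with components bounded in absolute value by $M>0$. Suppose that, for $0<t\le T$,*

- *$\mathcal FS^-\le\mathcal FS^+$ and $\mathcal BS^-\le\mathcal BS^+$ wherever $v^->v^+$;*
- *$\mathcal RS^-\le\mathcal RS^+$ wherever $w^->w^+$.*

*The derivatives need exist only at those points. If $z_0\in H$ and $S^-\le S^+$ on $D_R(z_0)$ at time $0$, then*
$$
S^-\le S^++6Me^{Kt}R^{-\alpha}\quad\text{at }z_0,\qquad 0\le t\le T,
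$$
*where $K$ depends only on $M$, $f$ and $\alpha$. In particular, pairs that are initially ordered on all of $H$ remain ordered.*

*Proof.* Let $q=\langle x-x_0\rangle^\alpha+\langle y-y_0\rangle^\alpha+e^{-y}$. Then
$$
q\ge\max(1,|z-z_0|^\alpha),\qquad q(z_0)\le3,\qquad q_y<0\ \text{ on }y=0.
$$
The function $\langle\cdot\rangle^\alpha$ is $\alpha$-Hölder and has bounded second derivative. Its numerator in (2) is therefore $O(\min(s^2,s^\alpha))$, and $|\Delta q|+|\Lambda q|\le C_0$ with $C_0=C_0(\alpha)$. Set $L=\max_{[-M,M]}|f'|$, $K=L+C_0+1$, and
$$
h=2MR^{-\alpha}e^{Kt}q,\qquad d=v^--v^+-h,\qquad g=w^--w^+-h|_{y=0}.
$$
It suffices to show that $d$ and $g$ stay negative. They are negative at $t=0$, and at all times outside $D_R(z_0)$. If the claim fails, there is a first time $t>0$ at which one of them vanishes somewhere. At that time $d,g\le0$ everywhere. Each possible kind of zero gives a contradiction.

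- If $d=0$ at a point with $y>0$, then $0\le d_t-\Delta d\le(L+C_0-K)h<0$.
- If $d=0$ at a point with $y=0$, then $0\le-d_y+d-g\le h_y<0$.
- If $g=0$ at a point, then $\Lambda g\ge0$ there, and
$$0\le g_t+\Lambda g+(\mu+k)g-\mu d\le-(h_t+\Lambda h+kh)<0.$$

The last assertion follows by letting $R\to\infty$. ∎

From now on, $S$ is the solution in the theorem. Comparison with constants gives
$$
0\le S\le M\quad\text{for all }t\ge0, \tag{3}
$$
where $M\ge1$ is any bound for $S$ at time $0$.

Call a pair a *supersolution* if $\mathcal F,\mathcal B,\mathcal R\ge0$. Call it a *subsolution* if $\mathcal F,\mathcal B\le0$ where its first component is positive, and $\mathcal R\le0$ where its second is. Since $S\ge0$, Lemma 1 compares either kind of pair with any time shift of $S$.

The second tool concerns the weight $\phi(x)=\langle x\rangle^{-p}$. We will use that $\phi(x+s)/\phi(x)$ lies between positive constants when $s$ is bounded.

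**Lemma 2.** *(a) $|\phi''|+|\Lambda\phi|\le C\phi$ for some constant $C$.*

*(b) If $\chi\in C_c^2(\mathbb R)$ is nonnegative and not identically zero, then $\Lambda\chi+\delta\phi\le C\chi$ for some $\delta\in(0,1)$ and $C>0$.*

*Proof.* (a) The bound on $\phi''$ follows by differentiation. By Taylor's formula, the range $s\le1$ in (2) then contributes $O(\phi(x))$. For $s\ge1$ we have $s^{-p}\le C\phi(s)$. One of $s$ and $|x\pm s|$ is at least $|x|/2$, so
$$
\phi(x\pm s)\phi(s)\le\phi(x/2)\big(\phi(s)+\phi(x\pm s)\big).
$$
Since $\phi$ is integrable and $\phi(x/2)\le2^p\phi(x)$, this range also contributes $O(\phi(x))$.

(b) For $\xi$ in the support of $\chi$ we have $|x-\xi|\le C\langle x\rangle$. Hence, if $\delta$ is small, at every zero $x$ of $\chi$,
$$
\Lambda\chi(x)=-c_\alpha\int_{\mathbb R}\frac{\chi(\xi)}{|x-\xi|^{p}}\,d\xi<-\delta\phi(x).
$$
The closed set $\{\Lambda\chi+\delta\phi\ge0\}$ is thus a compact subset of $\{\chi>0\}$. On it, the continuous function $(\Lambda\chi+\delta\phi)/\chi$ is bounded. ∎

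## 3. The upper bound: proof of (i)

Stretching $\phi$ makes both horizontal diffusions negligible and changes its tail only by a constant factor.

Choose $\sigma\in(0,1)$ with $a+\sigma<(1-\sigma)(a+\varepsilon)$. By Lemma 2(a) and scaling, $\Phi(x)=\phi(x/L)$ satisfies $|\Phi''|+|\Lambda\Phi|\le\sigma\Phi$ for some large $L\ge1$. Choose $N,y_1>0$ so that, at time $0$, $S\le N\Phi$ and $v=0$ for $y\ge y_1$. For any $\lambda\ge0$, put
$$
h=N\Phi(x)\,e^{(a+\sigma+\lambda^2)t-\lambda(y-y_1)},\qquad S^+=(h,h|_{y=0}). \tag{4}
$$
Then $S\le S^+$ initially, and
$$
\mathcal FS^+\ge ah-f(h)\ge0,\qquad \mathcal BS^+=\lambda h\ge0,\qquad \mathcal RS^+\ge(a+\lambda^2+k)h\ge0.
$$
So $S\le S^+$ at all times, for every $\lambda\ge0$. At a given point, take $\lambda=(y-y_1)_+/(2t)$ to get
$$
S\le N\Phi(x)\exp\Big((a+\sigma)t-\frac{(y-y_1)_+^2}{4t}\Big).
$$
Now $\Phi\le L^p\phi$ and $(y-y_1)_+^2\ge(1-\sigma)y^2-y_1^2/\sigma$. Therefore
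$$
S\le C\exp\big(t\,[a+\sigma-(1-\sigma)J]\big)\qquad\text{for }t\ge1.
$$
By the choice of $\sigma$, this tends to $0$ uniformly on $\{J\ge a+\varepsilon\}$. ∎

## 4. The lower bound

From here on the initial data are not both zero. The road is needed only for a bounded time, during which it gives the field an algebraic tail.

**Lemma 3.** *For every $Y>0$ there are $\tau,m>0$ such that $v(x,y,\tau)\ge m\phi(x)$ for all $x\in\mathbb R$ and $0\le y\le Y$.*

*Proof.* If $w$ vanished identically, we would have $v(\cdot,0)\not\equiv0$, and (1) would give $v=v_y=0$ on $y=0$ for $t>0$. This contradicts Hopf's lemma. So $w(\cdot,t_1)\ge\chi$ for some $t_1\ge0$ and some $\chi$ as in Lemma 2(b).

Take $\delta$ and $C$ for which both parts of Lemma 2 hold, and put $\beta=C+1+\mu+k$. Define $S^-$ by
$$
v^-=\delta e^{-\beta t}\phi(x)\big(\tfrac12e^{t-y}-1\big)_+,\qquad
w^-=e^{-\beta t}\big(\chi(x)+\delta(e^t-1)\phi(x)\big). \tag{5}
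$$
We have $0\le v^-\le1$, and $\frac12e^{t-y}-1$ solves the heat equation. Thus, where $v^->0$,
$$
\mathcal FS^-=-(\beta+\phi''/\phi)v^--f(v^-)\le0,\qquad \mathcal BS^-=-e^{-\beta t}\chi\le0.
$$
On the road, drop the term $-\mu v^-\le0$ and apply Lemma 2:
$$
\begin{aligned}
\mathcal RS^-&\le(\mu+k-\beta)w^-+e^{-\beta t}\big[\Lambda\chi+\delta\phi+\delta(e^t-1)(\phi+\Lambda\phi)\big]\\
&\le(\mu+k-\beta+C+1)w^-=0.
\end{aligned}
$$
So $S^-$ is a subsolution starting from $(0,\chi)$, and $S(t_1+t)\ge S^-(t)$. At $t=Y+2$ we have $\frac12e^{t-y}-1\ge1$ for $y\le Y$, which proves the lemma. ∎

Growth in the field now does the rest. For each target point we use one small bump, which grows while moving vertically to that point.

**Lemma 4.** *For every $\varepsilon\in(0,a)$ there are $\tau,\eta>0$ such that, for all $(x_0,y_0)\in H$ and $t_0>0$,*
$$
J(x_0,y_0,t_0)\le a-\varepsilon\quad\Longrightarrow\quad v(x_0,y_0,\tau+t_0)\ge\eta.
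$$

*Proof.* We first fix constants independent of $(x_0,y_0,t_0)$. Let $\omega=\sqrt{\varepsilon/3}$ and $Y=\pi/\omega$, and take $\tau,m$ from Lemma 3. Define $\ell\in(0,Y/2)$ by $\omega\cot(\omega\ell)=1+\sqrt a$. Choose $b>0$ so small that
$$
f(s)\ge(a-\omega^2)s\ \text{ on }[0,b],\qquad b\phi(x')\le m\phi(x)\ \text{ whenever }|x-x'|\le Y/2.
$$

Put $c=y_0/t_0$ and $r=a-\varepsilon-c^2/4$. The hypothesis on $J$ says exactly that
$$
e^{-rt_0}\le\phi(x_0).
$$
In particular $r\ge0$, and so $0\le c\le2\sqrt a$. For $0\le t\le t_0$, let $\zeta=y-ct+\ell$ and
$$
v^-=b\,e^{r(t-t_0)-c\zeta/2}\cos\big(\omega(x-x_0)\big)\sin(\omega\zeta) \tag{6}
$$
in the moving square $|x-x_0|<Y/2$, $0<\zeta<Y$. Set $v^-=0$ elsewhere. Then $v^-$ is continuous and $0\le v^-\le b$.

In the square,
$$
v^-_t-\Delta v^-=\big(r+\tfrac14c^2+2\omega^2\big)v^-=(a-\omega^2)v^-\le f(v^-).
$$
Where the square meets $y=0$ we have $0<\zeta\le\ell$, so
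$$
v^-_y/v^-=\omega\cot(\omega\zeta)-c/2\ge1.
$$
Hence $(v^-,0)$ is a subsolution. At $t=0$ the square lies below $y=Y$, and in it
$$
v^-\le be^{-rt_0}\le b\phi(x_0)\le m\phi(x)\le v(x,y,\tau).
$$
Since $\zeta=\ell$ at $(y_0,t_0)$, Lemma 1 gives
$$
v(x_0,y_0,\tau+t_0)\ge v^-(x_0,y_0,t_0)\ge be^{-\sqrt a\,\ell}\sin(\omega\ell)=:\eta.\qquad∎
$$

## 5. Convergence: proof of (ii)

**The stationary solution.** If $k=0$, take $V\equiv1$. Otherwise let
$$
\kappa=\frac{k}{\mu+k},\qquad G(s)=\Big(2\int_s^1f\Big)^{1/2}\quad(0\le s\le1).
$$
Since $G(0)>0=G(1)$, there is $s_0\in(0,1)$ with $G(s_0)=\kappa s_0$. Solve $V'=G(V)$ with $V(0)=s_0$. As $0<G(s)\le C(1-s)$ on $[0,1)$, the solution exists for all $y\ge0$ and increases to $1$. It satisfies $-V''=f(V)$ and $V'(0)=\kappa V(0)$.

In both cases put $U=V(0)/(\mu+k)$ and $W=\mu U$. Then $S_*=(V,W)$ is stationary, and
$$
0<W\le V(0)\le V\le1.
$$

The last barrier turns a positive lower bound on a large disc into closeness to $S_*$ at its centre. It moves along the straight line through $S_*$ and a small strict subsolution. Concavity makes it a subsolution on one side of $S_*$ and a supersolution on the other.

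**Lemma 5.** *For all $\eta,\sigma>0$ there are $R,T>0$ such that the following holds for every $z_0\in H$ and $t_0\ge0$. If $v(\cdot,t_0)\ge\eta$ on $D_R(z_0)$, then $|S(t_0+T)-S_*|\le\sigma$ at $z_0$.*

*Proof.* Let $\lambda=a/3$ and $A(y)=b(1+\lambda-e^{-\lambda y})$. Choose $b>0$ so small that $A\le\min(\eta,W/2)$ and $f(A)\ge2\lambda A$. Then
$$
A\ge A(0)=A'(0)=b\lambda,\qquad -A''-f(A)\le b\lambda^2-2b\lambda^2=-b\lambda^2.
$$
Put $\delta=b\lambda\min(\lambda,\mu)$. For $\rho=\rho_0e^{-\delta t}$ with $\rho_0\le1$, define
$$
S_\rho=(1-\rho)\,(V,W)+\rho\,(A,0). \tag{7}
$$
Substitution gives $\mathcal BS_\rho=0$ and
$$
\begin{aligned}
\mathcal RS_\rho&=\rho\,\big[\delta W-\mu A(0)\big],\\
\mathcal FS_\rho&=\rho\,\big[\delta(V-A)-A''-f(A)\big]+\big\{(1-\rho)f(V)+\rho f(A)-f\big((1-\rho)V+\rho A\big)\big\}.
\end{aligned}
$$
Both square brackets are nonpositive by the choice of $\delta$. The expression in braces is convex in $\rho\le1$ and vanishes at $\rho=0$ and $\rho=1$. It is therefore nonpositive for $0\le\rho\le1$ and nonnegative for $\rho\le0$. We obtain two barriers.

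- For $\rho_0=1$, $S_\rho$ is a subsolution. It starts from $(A,0)$, which lies below $S(t_0)$ on $D_R(z_0)$.
- For $\rho_0=-N$ with $N=2M/W$, $S_\rho$ is a supersolution. Since $V-A\ge W/2$, it starts above $M$, and hence above $S(t_0)$ by (3).

Both barriers are within $Ne^{-\delta t}$ of $S_*$. They and $S$ are bounded by $N+1$. Lemma 1 gives
$$
|S(t_0+T)-S_*|\le Ne^{-\delta T}+6(N+1)e^{KT}R^{-\alpha}\quad\text{at }z_0,
$$
with $N,\delta,K$ independent of $z_0,t_0,T,R$. Choose $T$ large, and then $R$ large. ∎

**Proof of (ii).** Fix $\sigma>0$. Take $\tau,\eta$ from Lemma 4 applied with $\varepsilon/2$, and then $R,T$ from Lemma 5.

Let $t$ be large, put $t'=t-T-\tau$, and suppose that $J(z_0,t)\le a-\varepsilon$. Then $y_0\le2\sqrt a\,t$. Since $\log\langle\cdot\rangle$ is $1$-Lipschitz, every $z\in D_R(z_0)$ satisfies
$$
t'J(z,t')\le p\log\langle x_0\rangle+pR+\frac{(y_0+R)^2}{4t'}\le tJ(z_0,t)+C\le(a-\varepsilon)t+C,
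$$
with $C$ independent of $z$, $z_0$ and $t$. So $J(z,t')\le a-\varepsilon/2$ on $D_R(z_0)$ once $t$ exceeds a threshold independent of $z_0$.

Lemma 4 now gives $v(\cdot,t-T)\ge\eta$ on $D_R(z_0)$, and Lemma 5 gives $|S(t)-S_*|\le\sigma$ at $z_0$. Since $\sigma$ is arbitrary, (ii) follows. This completes the proof of the theorem, and hence of (A), (B) and (C). ∎
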